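\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\R^I_{+}}
\newcommand{\Rpp}{\R^I_{++}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\D}{\mathsf D}
\newcommand{\Db}{\overline{\mathsf D}}
\newcommand{\sR}{\mathsf R}
\newcommand{\Rb}{\overline{\mathsf R}}
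\newcommand{\W}{\mathsf W}
\newcommand{\He}{\mathsf{He}}
\newcommand{\HK}{\mathsf{H\!K}}
\newcommand{\sK}{\mathsf K}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\Lb}{\bar L}
\newcommand{\Ab}{\bar{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title[Dissipation distances of reaction--diffusion systems]
{The dissipation distances of reaction--diffusion systems:\\
collapse, relaxation and infimal convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Onsager operators
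$\bK(c)\xi=-\dv(\bM(c)\nabla\xi)+\bH(c)\xi$ of reaction--diffusion systems
generate a distance, a problem raised by Liero, Mielke, and Savar\'e. In
dimension $d\ge2$, and in every dimension for Wasserstein diffusion, the
dissipation distance separates points if and only if $\bM$ and $\bH$ grow at
most linearly. It has $\bK^{-1}$ as its metric tensor if and only if they are
concave. In particular it collapses for every mass-action network containing a
nonlinear reaction, and the minimizing movement scheme then fails to
approximate the system. For Wasserstein diffusion and every $\bH$ of linear
growth, we identify the metric infimal convolution of the reaction and transport
distances by a convex dynamical formula. This infimal convolution equals the
dissipation distance for all such $\bH$ if and only if the number of species is
at most $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

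Let $\Omega\subset\R^d$ be bounded, convex and open. Several distances between
non-negative measures on $\Ob$ are Riemannian in a formal sense, and are best
described by their inverse metric tensor, or \emph{Onsager operator}, at a
density $c$. The operator $\xi\mapsto-\dv(c\nabla\xi)$ gives the
\emph{Wasserstein distance} $\W_2$ \cite{BB}, and $\xi\mapsto4c\xi$ gives the
\emph{Hellinger distance} $\He_2$. Their sum gives the
\emph{Hellinger--Kantorovich distance} $\HK$ \cite{LMS16,LMS18,CPSV,KMV}.
A purely metric counterpart of this addition was proposed in
\cite[Remark 8.19]{LMS18}. For two costs $\sR,\W$ on a set, let
\begin{equation}\label{eq:EN}
\cE_N(z,z')\coloneqq\inf\Big\{N\sum_{k=1}^N\big(\sR^2(z_{k-1},y_k)+\W^2(y_k,z_k)\big):
z_0=z,\ z_N=z'\Big\},
\end{equation}
and define the \emph{metric infimal convolution} by
$(\sR\nabla\W)^2\coloneqq\liminf_N\cE_N$. De Ponti, Sodini, and Tamanini
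\cite{DST} proved that $\HK=\He_2\nabla\W_2$ over every complete, separable,
geodesic space. They asked for other pairs for which the construction yields a
meaningful distance, and about its relation to gradient flows.

The distance $\HK$ was introduced in \cite{LMS16} as the simplest case of a much
larger problem. Mielke \cite{Mie11}, see also \cite{LM13}, wrote
reaction--diffusion systems for $I$ species as formal gradient flows
$\dot c=-\bK(c)\mathrm D\cF(c)$, where
\[
\bK(c)\xi=-\dv\big(\bM(c)\nabla\xi\big)+\bH(c)\xi
\]
with no-flux boundary conditions. Liero, Mielke, and Savar\'e
\cite[Sections 1 and 2.2]{LMS16} asked whether the metric theory of gradient
flows \cite{AGS} extends to these systems. They pointed out that this depends on
characterizing the \emph{dissipation distance} of $\bK$, and they did so for one
species and linear $\bM,\bH$. The general problem is the subject of this paper.

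\smallskip
Write $\Rp\coloneqq[0,\infty)^I$ and $\Rpp\coloneqq(0,\infty)^I$. Throughout,
$\bM,\bH:\Rp\to\R^{I\times I}$ are continuous, with symmetric positive
semidefinite values, and $\bM$ is positive definite on $\Rpp$. The main example
is \emph{Wasserstein diffusion},
\begin{equation}\label{eq:W}\tag{W}
\bM(c)=\diag(\delta_1c_1,\dots,\delta_Ic_I),\qquad\delta_i>0 .
\end{equation}
For a state $c\in\cS\coloneqq C^\infty(\Ob;\Rpp)$ we set
\[
\sK_c(\xi)\coloneqq\int_\Omega\nabla\xi:\bM(c)\nabla\xi+\xi\cdot\bH(c)\xi\de x,\qquad
\|v\|_c^2\coloneqq\sup_{\xi\in C^1(\Ob;\R^I)}\Big\{2\int_\Omega\xi\cdot v\de x-\sK_c(\xi)\Big\},
\]
so that $\|v\|_c^2=\langle\bK(c)^{-1}v,v\rangle$. The dissipation distance is
\[
\D(c^0,c^1)\coloneqq\inf\int_0^1\|\dot c(t)\|_{c(t)}\de t\in[0,\infty],
\]
where the infimum runs over the piecewise smooth curves in $\cS$ from $c^0$ to
$c^1$. We say that $\bH$ has \emph{linear growth} if $|\bH(c)|\le C(1+|c|)$, and
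that it is \emph{concave} if $c\mapsto\xi\cdot\bH(c)\xi$ is concave for every
$\xi$. The same terms apply to $\bM$.

\begin{theorem}\label{thm:A}
Assume that $d\ge2$ or that \eqref{eq:W} holds.
\begin{enumerate}[(i)]
\item $\D$ separates the points of $\cS$ if and only if $\bM$ and $\bH$ have
linear growth.
\item The identity $\lim_{\tau\downarrow0}\tau^{-1}\D(c,c+\tau v)=\|v\|_c$ holds
for all $c\in\cS$ and $v\in C^\infty(\Ob;\R^I)$ if and only if $\bM$ and $\bH$
are concave.
\end{enumerate}
\end{theorem}

Any distance for which the lengths of smooth curves are given by $\|\cdot\|_c$
lies below $\D$. So when $\D$ collapses, no other construction can replace it.

Under \eqref{eq:W} we can say what the distance is. Let $\hat h(\cdot,\xi)$ be
the infimum of the affine majorants of $c\mapsto\xi\cdot\bH(c)\xi$ on $\Rp$,
equal to $+\infty$ if there are none. Put
$\Lb(c,r)\coloneqq\sup_\xi\{2\xi\cdot r-\hat h(c,\xi)\}$ and define the
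\emph{relaxed distance} by
\begin{equation}\label{eq:Dbar-intro}
\Db^2(\mu^0,\mu^1)\coloneqq\inf\Big\{\int_0^1\!\!\int_\Omega\sum_{i=1}^I\frac{|J_i|^2}{\delta_ic_i}+\Lb(c,r):
\ \dot c+\dv J=r,\ c(0)=\mu^0,\ c(1)=\mu^1\Big\}.
\end{equation}
This convex problem makes sense on $\cM\coloneqq\cM_+(\Ob)^I$, see
Definition~\ref{def:Dbar}. Let $\cM_*\subset\cM$ consist of the measures with no
zero component. Let $\W^2\coloneqq\sum_i\delta_i^{-1}\W_2^2(\mu^0_i,\mu^1_i)$,
and let $\sR$ be the dissipation distance of the reaction alone, see
\eqref{eq:R}.

\begin{theorem}\label{thm:B}
Assume \eqref{eq:W} and let $\bH$ have linear growth. Then $\Db$ is an extended
distance on $\cM$, the infimum defining it is attained when finite, and it
metrizes weak convergence on each class of elements of $\cM_*$ at finite mutual
distance. Moreover $\lim_N\cE_N=\Db^2$ on $\cM_*$. In particular
\[
\sR\nabla\W=\Db\qquad\text{on }\cM_*.
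\]
\end{theorem}

For $I=1$, $\delta_1=1$ and $\bH(c)=4c$ we recover the theorem of \cite{DST} for
non-zero measures on $\Ob$, see Remark~\ref{rem:HK}. One may expect that adding
Onsager operators always amounts to taking the infimal convolution of their
distances. This is true up to a sharp threshold on the number of species.

\begin{theorem}\label{thm:C}
Assume \eqref{eq:W}. For every $\bH$ we have $\Db\le\D\le\sqrt2\,\Db$ on $\cS$.
Moreover:
\begin{enumerate}[(i)]
\item If $I\le d$, then $\D=\Db$ on $\cS$.
\item The same holds for all $I$ and $d$ if the range of $\bH(c)$ is independent
of $c\in\Rpp$ and each function $c\mapsto\xi\cdot\bH(c)\xi$ that has linear
growth is concave.
\item If $I>d$, there is a bounded Lipschitz $\bH$ such that
$\D(c^0,c^1)>(\sR\nabla\W)(c^0,c^1)$ for some $c^0,c^1\in\cS$.
\end{enumerate}
\end{theorem}

The motivating case is mass-action kinetics with detailed balance. Fix
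$w\in\Rpp$ and finitely many reactions, with complexes
$\alpha^\ell\ne\beta^\ell\in\mathbb N_0^I$ and rate constants $k_\ell>0$. With
$\gamma^\ell\coloneqq\alpha^\ell-\beta^\ell$, the system is
\begin{equation}\label{eq:RDS}
\dot c=\diag(\delta_i)\Delta c-\sum_\ell k_\ell\big((c/w)^{\alpha^\ell}-(c/w)^{\beta^\ell}\big)\gamma^\ell .
\end{equation}
By \cite{Mie11} it is the formal gradient flow of
$\cF(c)\coloneqq\int_\Omega\sum_i\big(c_i\log(c_i/w_i)-c_i+w_i\big)$ for
\eqref{eq:W} and
\begin{equation}\label{eq:MA}
\bH(c)=\sum_\ell k_\ell\,\Lambda\big((c/w)^{\alpha^\ell},(c/w)^{\beta^\ell}\big)\,\gamma^\ell\otimes\gamma^\ell,
\qquad\Lambda(a,b)\coloneqq\frac{a-b}{\log a-\log b}.
\end{equation}
We call a reaction \emph{nonlinear} if $\sum_i\alpha_i^\ell\ge2$ or
$\sum_i\beta^\ell_i\ge2$.

\begin{corollary}\label{cor:D}
For \eqref{eq:W} and \eqref{eq:MA} we have $\D=\Db$ on $\cS$, for all $I$ and
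$d$. If no reaction is nonlinear, then $\D$ is an extended distance with metric
tensor $\bK^{-1}$, and $\D=\sR\nabla\W$. Otherwise, let $F$ be the span of the
vectors $\gamma^\ell$ of the nonlinear reactions.
\begin{enumerate}[(i)]
\item $\D(c^0,c^1)=0$ whenever $c^1-c^0$ takes values in $F$. The converse holds
if $F^\perp$ meets $\Rpp$.
\item $\D$ does not depend on the rate constants of the nonlinear reactions.
\item Suppose that some nonlinear reaction is out of equilibrium at some point
for $c^0\in\cS$. Then the minimizing movement scheme for $(\cF,\Db)$ starting
from $c^0$ does not converge to the classical solution of \eqref{eq:RDS}, even
weakly along a subsequence.
\end{enumerate}
\end{corollary}

Thus already for $X_1+X_2\rightleftharpoons X_3$ the formal gradient structure
does not come from a distance.

\smallskip
The mechanism behind these results is that rearranging mass on a very fine scale
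costs almost nothing. If the reactants are squeezed into a volume fraction
$\theta$, a reaction of order $k$ has total mobility $\theta^{1-k}$, up to a
logarithm. For $k\ge2$ it becomes free as $\theta\downarrow0$. In general,
oscillations replace the mobility by its concave envelope. The two ways of
combining transport and reaction exploit this differently.
\begin{enumerate}[(1)]
\item In $\sR\nabla\W$ the best microstructure can be rebuilt before each
reaction step, so the full envelope is always available.
\item In $\D$ the microstructure must survive while each species moves with its
own velocity $u_i$. Layers survive if their space-time normal is orthogonal to
all the vectors $(1,u_i)\in\R^{1+d}$, and such a normal exists when $I\le d$.
For $I>d$ these vectors can span $\R^{1+d}$. A pattern shared by all species is
then compact, hence cannot oscillate.
\end{enumerate}

Distances with concave mobility were constructed in \cite{DNS,LiMa}, and for
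conservative systems on the line in \cite{ZM}. Concavity is an assumption in
these works, and in the scalar case it is commonly regarded as indispensable,
see \cite[Section 8.5]{GC}. Theorem~\ref{thm:A} makes this precise. Vanishing
geodesic distances are known in other infinite-dimensional settings \cite{MM},
and degenerate infimal convolutions appear in \cite{DST,BMV}. Splitting schemes
for gradient flows with two dissipation mechanisms are studied in \cite{GM,MRS}.
Systems such as \eqref{eq:RDS} have been treated through the energy-dissipation
principle in \cite{HMS}. That approach uses no distance and controls
oscillations by the Fisher information, so our results do not affect it. Our
laminates and their compatibility condition come from compensated compactness
\cite{Tar,FM}. The last step of Theorem~\ref{thm:C}(iii) is the argument of
Allard's strong constancy lemma \cite{All}, see also \cite{DR}.

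Two cases remain open. Theorem~\ref{thm:A} does not cover general $\bM$ when
$d=1$. For $I>d$, outside case (ii) of Theorem~\ref{thm:C}, we determine $\D$
only up to the factor $\sqrt2$.

\medskip\noindent\textbf{Plan of the paper.}
Section~\ref{sec:prel} contains the convex analysis and elementary estimates.
In Section~\ref{sec:lam} we construct laminates and prove Theorem~\ref{thm:A}.
Section~\ref{sec:rel} studies $\Db$, and Sections~\ref{sec:up} and \ref{sec:low}
prove the two inequalities of Theorem~\ref{thm:B}. Theorem~\ref{thm:C} is proved
in Section~\ref{sec:comp} and Corollary~\ref{cor:D} in Section~\ref{sec:ma}.

\section{Preliminaries}\label{sec:prel}

We assume $0\in\Omega$. We write $\one\coloneqq(1,\dots,1)\in\R^I$, $\Pi_V$ for
the orthogonal projection onto a subspace $V$, and $\av f$ for the mean of a
$1$-periodic function. The value of a constant $C$ may change from line to line.

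\subsection{Convex envelopes}
Let $\bA:\Rp\to\R^{m\times m}$ be continuous, with symmetric positive
semidefinite values. Set
\[
h(c,\xi)\coloneqq\xi\cdot\bA(c)\xi,\qquad L(c,r)\coloneqq\sup_\xi\{2\xi\cdot r-h(c,\xi)\}.
\]
Then $L(c,\bA(c)\xi)=h(c,\xi)$, and $L(c,r)=\infty$ if $r$ is not in the range of
$\bA(c)$. Let $S$ be the sum of the ranges of the matrices $\bA(c)$. By
continuity, $c\in\Rpp$ suffices here. Put
\[
V\coloneqq\Big\{\xi:\sup_c\frac{h(c,\xi)}{1+|c|}<\infty\Big\},\qquad
F\coloneqq V^\perp,\qquad O\coloneqq\Rpp\times S .
\]
The set $V$ is a subspace containing $S^\perp$, so $F\subset S$. Also $F=\{0\}$
if and only if $\bA$ has linear growth. Finally let
\begin{gather*}
\cB\coloneqq\{(a,b,\xi)\in\R\times\R^I\times\R^m:h(c,\xi)\le a+b\cdot c\text{ for all }c\in\Rp\},\\
\Phi(s,c,r)\coloneqq\sup_{(a,b,\xi)\in\cB}\{2\xi\cdot r-as-b\cdot c\}\quad(s\ge0,\ c\in\Rp),
\qquad\Lb(c,r)\coloneqq\Phi(1,c,r)\le L(c,r).
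\end{gather*}
Outside this subsection these symbols refer to $\bA=\bH$, unless they carry a
subscript, as in $\Lb_\bM$.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}[(a)]
\item $\Phi$ is non-negative, lower semicontinuous, sublinear, and
non-increasing in $s$ and in each $c_i$. For $\lambda>0$,
\[
\Phi(\lambda s,\lambda c,r)=\lambda^{-1}\Phi(s,c,r),\qquad\Phi(s,c,\pm\lambda r)=\lambda^2\Phi(s,c,r).
\]
It vanishes if $r\in F$ and is infinite if $r\notin S$. Moreover
\begin{equation}\label{eq:young}
2\xi\cdot r\le\Phi(s,c,r)+C|\xi|^2(s+\one\cdot c)\qquad\text{for all }\xi\in V.
\end{equation}
\item On $O$ the function $\Lb$ is finite and continuous, and $\Lb(c,r)$ is the
infimum of $\sum_j\lambda_jh(c^j,\xi^j)$ over all finite convex combinations
$(c,r)=\sum_j\lambda_j(c^j,\bA(c^j)\xi^j)$ with $c^j\in\Rpp$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(a,b,\xi)\in\cB$, then $a\ge0$, $b\in\Rp$, $\xi\in V$, and
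$(\lambda^2a,\lambda^2b,\lambda\xi)\in\cB$ for every $\lambda\in\R$. The set
$\cB$ contains $(0,0,\xi)$ for $\xi\in S^\perp$. Since $V$ is
finite-dimensional, it also contains $(C|\xi|^2,C|\xi|^2\one,\xi)$ for
$\xi\in V$. This gives (a).

Let $f$ be the infimum in (b), a non-negative convex function which is infinite
outside $O$. Given $(c,r)\in O$, write $r=\sum_{j=1}^q\bA(c^j)\xi^j$ with
$c^j\in\Rpp$. For small $\theta>0$ we have
$c=(1-\theta)c'+\frac\theta q\sum_jc^j$ with $c'\in\Rpp$. Using the pairs
$(c',0)$ and $(c^j,q\xi^j/\theta)$ we see that $f(c,r)<\infty$. So the domain of
$f$ is the relatively open set $O$. There $f$ is continuous and equals the
supremum of its affine minorants. The function
$2\xi\cdot r-a-b\cdot c$ lies below $f$ if and only if
$h(c,\xi)\le a+b\cdot c$ on $\Rpp$, that is, $(a,b,\xi)\in\cB$.
\end{proof}

The next lemma is a standard fact on limits of convex functions, compare
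\cite[Chapter 7]{RW}.

\begin{lemma}\label{lem:limsup}
Let $f_k:\R^I\times S\to[0,\infty]$ be convex. Suppose that for every
$(c,\xi)\in\Rpp\times\R^m$ there are $z_k\to(c,\bA(c)\xi)$ with
$\limsup_kf_k(z_k)\le h(c,\xi)$. Then $\limsup_k\sup_K(f_k-\Lb)\le0$ for every
compact $K\subset O$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. By Lemma~\ref{lem:Phi}(b) and convexity, every $z\in O$ is the
limit of points $z_k$ with $\limsup_kf_k(z_k)\le\Lb(z)+\eps$. Given $z\in K$,
choose a simplex in $O$ which is a neighbourhood of $z$ in $O$ and on which
$\Lb$ oscillates by at most $\eps$. Approximate its vertices in this way. For
large $k$ the perturbed simplices contain a fixed neighbourhood of $z$, and
there $f_k\le\Lb+3\eps$ by convexity. Finitely many such neighbourhoods cover $K$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $K\subset O$ be compact and $\eps>0$. There is $\kappa>0$ such that for each
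$(c,r)\in K$ one can find $1$-periodic step functions $\Gamma,\Xi$ with
$\Gamma_i\ge\kappa$, $|\Gamma|,|\Xi|\le1/\kappa$ and
\[
\av\Gamma=c,\qquad\av{\bA(\Gamma)\Xi}=r,\qquad\av{h(\Gamma,\Xi)}\le\Lb(c,r)+\eps,\qquad
\av{\bA(\Gamma)}\ge\kappa\Pi_S .
\]
\end{lemma}

\begin{proof}
Choose $y^1,\dots,y^q\in\Rpp$ such that $\sum_j\bA(y^j)$ is positive definite on
$S$, and let $\bar y$ be their average. For small $\theta>0$, the map
$(c,r)\mapsto(c-\theta\bar y,r)/(1-\theta)$ sends $K$ to a compact set
$K'\subset O$ and changes $\Lb$ by at most $\eps/2$. Let $(c^j,\xi^j)_j$ be
dense in $\Rpp\times\R^m$. Define $f_k$ as the infimum in
Lemma~\ref{lem:Phi}(b), using only the first $k$ of these pairs. By
Lemma~\ref{lem:limsup} there is $k$ with $f_k\le\Lb+\eps/2$ on $K'$. Let
$\lambda_j$ be optimal weights for the image of $(c,r)$. In each period, let
$(\Gamma,\Xi)$ equal $(c^j,\xi^j)$ on an interval of length
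$(1-\theta)\lambda_j$, and $(y^j,0)$ on an interval of length $\theta/q$.
\end{proof}

\subsection{Estimates for the tangent norm}
For $c\in\Rpp$ and $J\in\R^{I\times d}$ put $T(c,J)\coloneqq J:\bM(c)^{-1}J$.
Divergences include the no-flux condition, that is,
$\int\xi\cdot\dv J\coloneqq-\int\nabla\xi:J$ for $\xi\in C^1(\Ob;\R^I)$. We
denote by $\|\cdot\|_*$ the norm of the dual of $H^1(\Omega;\R^I)$.

\begin{lemma}\label{lem:norm}
Let $c\in\cS$, let $J,r,e$ be square integrable, and let $\kappa>0$.
\begin{enumerate}[(a)]
\item $\|r-\dv J\|_c^2\le\int_\Omega T(c,J)+L(c,r)$.
\item If $\bM(c)\ge\kappa$ in $\Omega$ and $\int e=0$, then
$\|e\|_c\le C_\Omega\kappa^{-1/2}\|e\|_*$.
\item If $\bM(c)\ge\kappa$ and $|\bH(c)|\le1/\kappa$ in $\Omega$,
$\int\bH(c)\ge\kappa\Pi_S$, and $\int e\in S$, then
$\|e\|_c\le C_{\Omega,\kappa}\|e\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Young's inequality. Write a test function as $\xi=\bar\xi+\xi'$,
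where $\bar\xi$ is its mean. Poincar\'e's inequality gives
$\|\xi'\|^2_{H^1}\le C_\Omega\kappa^{-1}\sK_c(\xi)$, which proves (b). In case
(c) we also have
\[
\kappa|\Pi_S\bar\xi|^2\le\int h(c,\bar\xi)\le2\int h(c,\xi)+2\int h(c,\xi')\le C_{\Omega,\kappa}\sK_c(\xi),
\]
and $\int\xi\cdot e=\int(\xi'+\Pi_S\bar\xi)\cdot e$.
\end{proof}

\section{Laminates}\label{sec:lam}

In this section $\bM$ is arbitrary. We superimpose fine layers on a smooth
curve, and show that only the averaged cost of the layers has to be paid. The
layers will solve the continuity equation only approximately. Since $\bH$ may be
degenerate, we reserve a small volume for states on which all reactions are
active, so that Lemma~\ref{lem:norm}(c) absorbs the error.

\subsection{The construction}
A \emph{regular triple} is a smooth map $(c,J,r)$ on $[0,1]\times\Ob$, with
values in $\Rpp\times\R^{I\times d}\times S$, such that $J$ vanishes near
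$\partial\Omega$ and $\dot c+\dv J=r$.

\begin{definition}
A \emph{$\kappa$-laminate} for a point
$(c,J,r)\in\Rpp\times\R^{I\times d}\times S$ consists of $\omega\in\R$, a unit
vector $\nu\in\R^d$, and measurable $1$-periodic functions $\Gamma,\Theta,\Xi$,
bounded in norm by $1/\kappa$, such that $\Gamma_i\ge\kappa$,
\[
\av\Gamma=c,\quad\av\Theta=J,\quad\av{\bH(\Gamma)\Xi}=r,\quad\av{\bH(\Gamma)}\ge\kappa\Pi_S,
\quad\text{and}\quad\omega\Gamma+\Theta\nu\ \text{ is constant}.
\]
Its \emph{cost} is $\av{T(\Gamma,\Theta)+h(\Gamma,\Xi)}$.
\end{definition}

\begin{proposition}\label{prop:lam}
Let $(c,J,r)$ be a regular triple, $g\in C([0,1]\times\Ob)$ and $\kappa>0$.
Suppose that each $(c,J,r)(t,x)$ has a $\kappa$-laminate of cost at most
$g(t,x)$. Then
\[
\D(c(0),c(1))\le\int_0^1\Big(\int_\Omega g\de x\Big)^{1/2}\de t .
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$. Divide $[0,1]$ into finitely many intervals $[t_0,t_1]$ of length
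at most $\eta$. Divide $\Omega$, up to a null set, into finitely many open sets
$Q$ of diameter at most $\eta$. Choose $\chi\in C_c^\infty(\bigcup Q;[0,1])$ with
$|\Omega\cap\{\chi\ne1\}|\le\eta$.

In each cell $[t_0,t_1]\times Q$ take a value $(\bar c,\bar J,\bar r)$ of the
triple and its laminate. Mollify $\Gamma,\Theta,\Xi$ with one kernel. This
preserves the bounds, the means of $\Gamma$ and $\Theta$, and the constancy of
$\omega\Gamma+\Theta\nu$. We can arrange that the other means, including the
cost, change by at most $\eta$. Let $P$ be periodic with $P'=\Gamma-\bar c$, and
let $\phi\coloneqq\omega t+\nu\cdot x$. On the cell define
\[
\Psi^n\coloneqq\tfrac1n\chi\,P(n\phi)\otimes\nu,\qquad c^n\coloneqq c+\dv\Psi^n,\qquad
J^n\coloneqq J+\chi\,(\Theta(n\phi)-\bar J),\qquad\xi^n\coloneqq\Xi(n\phi).
\]
The function $c^n$ is smooth on each slab $[t_0,t_1]\times\Ob$, and for fixed
$\eta$
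\[
c^n=(c-\bar c)+(1-\chi)\bar c+\chi\Gamma(n\phi)+O(1/n).
\]
Hence, for $\eta$ small and $n$ large, $c^n$ takes values in
$[\kappa/2,2/\kappa]^I$, and $|J^n|\le2/\kappa$.

Let $G\coloneqq\omega(\Gamma-\bar c)\otimes\nu+\Theta-\bar J$. Then $\av G=0$ and
$G\nu=0$, so $\dv G(n\phi)=0$. Since
$\partial_t\Psi^n+J^n-J=\chi G(n\phi)$, we obtain
\[
\dot c^n=\bH(c^n)\xi^n-\dv J^n+e^n,\qquad e^n\coloneqq r-\bH(c^n)\xi^n+G(n\phi)\nabla\chi .
\]
The last term of $e^n$ equals $\dv(\chi G(n\phi))$ and has zero integral. Thus
$\int_\Omega e^n\in S$ for every $t$.

Write $o(1)$ for quantities whose supremum over $t$ tends to zero as first
$n\to\infty$ and then $\eta\downarrow0$. The differences $c^n-\Gamma(n\phi)$ and
$J^n-\Theta(n\phi)$ are $o(1)$ in $L^2(\Omega)$. All arguments stay in a compact
set depending only on $\kappa$, so we may replace $c^n,J^n$ by
$\Gamma(n\phi),\Theta(n\phi)$ in $T$, $h$ and $\bH$ with an error $o(1)$ in
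$L^2(\Omega)$. Since $\nu\ne0$, a continuous periodic function of $n\phi$
converges weakly in $L^2(Q)$ to its mean, uniformly in $t$. The embedding of
$L^2$ in the dual of $H^1$ is compact. Therefore
\[
\int_\Omega T(c^n,J^n)+h(c^n,\xi^n)\le\int_\Omega g+o(1),\qquad\|e^n\|_*=o(1),\qquad
\int_\Omega\bH(c^n)\ge(\kappa|\Omega|-o(1))\Pi_S .
\]
Lemma~\ref{lem:norm}(a) and (c), with constants independent of $\eta$ and $n$,
give $\|\dot c^n\|_{c^n}\le(\int_\Omega g)^{1/2}+o(1)$.

At the two ends of each slab, join $c$ to $c^n$ by a segment. Its velocity is
$\dv\Psi^n$, so its length is $O(1/n)$ by Lemma~\ref{lem:norm}(a). The number of
slabs depends only on $\eta$. We concatenate all these curves, let $n\to\infty$,
and then let $\eta\downarrow0$.
\end{proof}

\begin{corollary}\label{cor:lam}
For a regular triple, $\D(c(0),c(1))\le\int_0^1(\int_\Omega g)^{1/2}\de t$ in
each of the following cases:
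\begin{enumerate}[(a)]
\item $J=0$ and $g=\Lb(c,r)$;
\item $d\ge2$, $r=0$, $J=j\otimes e_1$ and $g=\Lb_\bM(c,j)$;
\item \eqref{eq:W} holds, $I\le d$ and $g=T(c,J)+\Lb(c,r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given $\eps>0$, we exhibit $\kappa$-laminates of cost at most $g+\eps$, with
$\kappa$ independent of $(t,x)$.

For (a), take $\Gamma,\Xi$ from Lemma~\ref{lem:profile}, with $\Theta=0$ and
$\omega=0$.

For (b), apply that lemma to the block matrix $\bA=\diag(\bM,\bH)$ at the points
$(c,(j,0))$. By Lemma~\ref{lem:Phi}(b),
$\Lb_\bA(c,(j,0))\le\Lb_\bM(c,j)$. We get $\Gamma$ and a pair $(Z,\Xi)$, and we
take $\Theta=\bM(\Gamma)Z\otimes e_1$, $\omega=0$ and $\nu=e_2$.

For (c), take $\Gamma,\Xi$ as in (a), and let $\Theta$ have rows $\Gamma_iu_i$,
where $u_i\coloneqq J_i/c_i$. Then $\av\Theta=J$ and
$\av{T(\Gamma,\Theta)}=T(c,J)$. Since $I\le d$, some $(\omega,\nu)\ne0$ is
orthogonal to all the vectors $(1,u_i)$. Necessarily $\nu\ne0$, so we can
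normalize it, and $\omega\Gamma+\Theta\nu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
(i) Assume linear growth. Along a curve of length $\ell$, put
$m(t)\coloneqq1+\int\one\cdot c(t)$. Then
$\sK_{c(t)}(\xi)\le C\|\xi\|^2_{C^1}m(t)$, whence
$|\int\xi\cdot\dot c|\le C\|\xi\|_{C^1}\sqrt m\,\|\dot c\|_c$. The choice
$\xi=\one$ gives $\sqrt{m(t)}\le\sqrt{m(0)}+C\ell$. Consequently
\begin{equation}\label{eq:weak}
\Big|\int_\Omega\xi\cdot(c(t)-c(0))\Big|\le C\|\xi\|_{C^1}\,\ell\,\big(\sqrt{m(0)}+\ell\big),
\end{equation}
and $\D$ separates points.

Conversely, fix a constant state $c$. If $\bH$ does not have linear growth, take
a small $\gamma\in F\setminus\{0\}$. Corollary~\ref{cor:lam}(a), applied to the
segment, gives $\D(c,c+\gamma)=0$. If $\bM$ does not have linear growth, then
$d\ge2$. Take a small $\gamma\in F_\bM\setminus\{0\}$ and
$0\ne\varphi\in C_c^\infty(\Omega)$. Corollary~\ref{cor:lam}(b) with
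$j=\varphi\gamma$ gives $\D(c,c-\gamma\,\partial_1\varphi)=0$.

\smallskip
(ii) Assume concavity. A non-negative concave function $f$ on $\Rp$ has linear
growth, is non-decreasing in each variable, and satisfies
$f(\lambda y)\ge\lambda f(y)$ for $0\le\lambda\le1$. Since $c+tv\ge(1-Ct)c$, we
get $\sK_{c+tv}\ge(1-Ct)\sK_c$ for small $t\geq0$. The segment then shows that
$\limsup_\tau\tau^{-1}\D(c,c+\tau v)\le\|v\|_c$.

For the reverse inequality, fix $\xi$ and $\eps>0$, and let
\[
H(x,y)\coloneqq\nabla\xi(x):\bM(y)\nabla\xi(x)+h(y,\xi(x)).
\]
Given $x_0\in\Ob$, take an affine function supporting $H(x_0,\cdot)$ at
$c(x_0)$, and add $\eps(1+\one\cdot y)$. By linear growth, the result majorizes
$H(x,\cdot)$ on $\Rp$ for all $x$ near $x_0$. A partition of unity gives smooth
$a,b$ with
\[
H(x,y)\le a(x)+b(x)\cdot y,\qquad\int_\Omega a+b\cdot c\le\sK_c(\xi)+C\eps .
\]
Apply \eqref{eq:weak} with the test function $b$. Along every sufficiently short
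curve $\tilde c$ starting from $c$, we get
$\sK_{\tilde c(t)}(\xi)\le\sK_c(\xi)+2C\eps$. If such a curve has length $\ell$
and ends at $c+\tau v$, then
$\tau\int\xi\cdot v\le\ell\,(\sK_c(\xi)+2C\eps)^{1/2}$. As $\eps$ and $\xi$ are
arbitrary, $\liminf_\tau\tau^{-1}\D(c,c+\tau v)\ge\|v\|_c$.

Conversely, assume the identity in (ii), and let $(c,r)\in O$ be constant.
Constant test functions and Corollary~\ref{cor:lam}(a) give
\[
|\Omega|\,L(c,r)\le\|r\|_c^2\le|\Omega|\,\Lb(c,r).
\]
So $L=\Lb$ is jointly convex on $O$. Then
$h(c,\xi)=\sup_{r\in S}\{2\xi\cdot r-L(c,r)\}$ is concave in $c\in\Rpp$, and by
continuity in $c\in\Rp$.

It remains to treat $\bM$ when $d\ge2$. Fix $\gamma\in\R^I$ and
$0\ne\chi\in C_c^\infty(\Omega)$, and put
\[
\varphi\coloneqq\chi\cos(kx_1),\qquad v\coloneqq-\gamma\,\partial_1\varphi,\qquad
\xi\coloneqq k^{-1}\chi\sin(kx_1)\,\bM(c)^{-1}\gamma .
\]
Testing with $\xi$ and using Corollary~\ref{cor:lam}(b), we find
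\[
L_\bM(c,\gamma)\int\varphi^2-O(1/k)\le\|v\|_c^2\le\Lb_\bM(c,\gamma)\int\varphi^2 .
\]
Letting $k\to\infty$ gives $L_\bM=\Lb_\bM$ on $\Rpp\times\R^I$, and $\bM$ is
concave by the same argument.\qed

\section{The relaxed distance}\label{sec:rel}

From now on we assume \eqref{eq:W}. Then $T(c,J)=\sum_i|J_i|^2/(\delta_ic_i)$,
which we extend to $c\in\Rp$ as a lower semicontinuous sublinear function.

For a lower semicontinuous sublinear $f\ge0$ and a vector measure $\lambda$, we
write $\int f(\lambda)\coloneqq\int f(\mathrm d\lambda/\mathrm d|\lambda|)\de|\lambda|$.
This functional is subadditive and does not increase under push-forward or under
convolution with a probability measure. It is weakly lower semicontinuous by
Reshetnyak's theorem \cite[Theorem 2.38]{AFP}. We denote by $\|\lambda\|$ the
total variation and by $\cL$ the Lebesgue measure on $(0,1)\times\Omega$.

\begin{definition}\label{def:Dbar}
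For $\mu^0,\mu^1\in\cM$, let $\CE(\mu^0,\mu^1)$ be the set of triples
$(\mu,J,\sigma)$ of finite measures on $[0,1]\times\Ob$, with values in $\Rp$,
$\R^{I\times d}$ and $\R^I$, such that
\begin{equation}\label{eq:CE}
\int\partial_t\xi\cdot\mathrm d\mu+\int\nabla\xi:\mathrm dJ+\int\xi\cdot\mathrm d\sigma
=\int\xi(1)\cdot\mathrm d\mu^1-\int\xi(0)\cdot\mathrm d\mu^0
\end{equation}
for all $\xi\in C^1([0,1]\times\Ob;\R^I)$. We set
\[
\Ab(\mu,J,\sigma)\coloneqq\int T(\mu,J)+\int\Phi(\cL,\mu,\sigma),\qquad
\Db^2(\mu^0,\mu^1)\coloneqq\inf_{\CE(\mu^0,\mu^1)}\Ab .
\]
We denote by $\Rb^2$ the same infimum restricted to $J=0$.
\end{definition}

The infimum restricted to $\sigma=0$ equals $\W^2$, by the Benamou--Brenier
formula \cite{BB}, \cite[Chapter 8]{AGS}. The unrelaxed \emph{reaction distance}
is defined as follows. If $\mu^0,\mu^1$ have the same singular part and have
densities $c^0,c^1$, then
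\begin{equation}\label{eq:R}
\sR^2(\mu^0,\mu^1)\coloneqq\inf\Big\{\int_0^1\!\!\int_\Omega L(c,r):
r\in L^1,\ c(t)=c^0+\int_0^tr\ge0,\ c(1)=c^1\Big\}.
\end{equation}
Otherwise $\sR\coloneqq\infty$. Clearly $\Db\le\W$ and $\Db\le\Rb\le\sR$.

\begin{remark}\label{rem:HK}
We prove the upper bound of Theorem~\ref{thm:B} for $\sR$ and the lower bound
for $\Rb$. So the theorem holds for every cost between the two. For $I=1$,
$\delta_1=1$ and $\bH(c)=4c$ we have $\Phi(s,c,r)=r^2/(4c)$. Then $\Rb=\He_2$
and $\Db=\HK$, by the dynamical formulations of these distances
\cite{CPSV,LMS18}.
\end{remark}

\begin{proposition}\label{prop:Dbar}
\begin{enumerate}[(a)]
\item $\Db$ is symmetric and satisfies the triangle inequality. It vanishes if
$\mu^1-\mu^0$ is $F$-valued. For $\mu^0,\mu^1\in\cM_*$ it is finite if and only
if $\mu^1(\Ob)-\mu^0(\Ob)\in S$.
\item If $c^0,c^1\in\cS$ and $\D(c^0,c^1)<\ell$, there is
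$(c,J,r)\in\CE(c^0,c^1)$ with $c$ bounded and positive, $J,r\in L^2$, and
$\iint T(c,J)+L(c,r)\le\ell^2$. In particular $\Db\le\D$.
\item If $V$ meets $\Rpp$, then every $(\mu,J,\sigma)\in\CE(\mu^0,\mu^1)$
satisfies
\begin{equation}\label{eq:apriori}
\|\mu\|+\|\mu^1\|\le C(1+\|\mu^0\|+\Ab),\qquad
\|J\|+\|\Pi_V\sigma\|\le C(1+\|\mu\|)^{1/2}\Ab^{1/2}.
\end{equation}
In this case $\Db(\mu^0,\mu^1)=0$ only if $\mu^1-\mu^0$ is $F$-valued.
\item If $\bH$ has linear growth, then $\Db$ is an extended distance and its
infimum is attained when finite. It metrizes weak convergence on each class of
elements of $\cM_*$ at finite mutual distance.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Symmetry follows by time reversal. Rescaling two triples to $[0,\theta]$ and
$[\theta,1]$ and adding them gives action at most
$\Ab_1/\theta+\Ab_2/(1-\theta)$. Optimizing in $\theta$ gives the triangle
inequality. If $\mu^1-\mu^0$ is $F$-valued, linear interpolation with $J=0$ has
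zero action.

Finite action forces $\sigma$ to be $S$-valued, so constant test functions give
$\mu^1(\Ob)-\mu^0(\Ob)\in S$. Conversely, under this condition let
\begin{equation}\label{eq:bar}
\bar m(t)\coloneqq\big((1-t)\mu^0(\Ob)+t\mu^1(\Ob)\big)/|\Omega| .
\end{equation}
Then $(\bar m,0,\dot{\bar m})$ is a regular triple, of finite action by
Lemma~\ref{lem:Phi}(b). Its ends are at finite $\W$-distance from $\mu^0$ and
$\mu^1$.

(b) Take a curve of length $\ell_0<\ell$ and reparametrize it by the inverse of
$t\mapsto\ell^{-1}\int_0^t(\|\dot c\|_c+\ell-\ell_0)$. The result is Lipschitz
and has speed at most $\ell$. Hence $|\iint\xi\cdot\dot c|$ is at most $\ell$
times the $L^2$ norm of $(\bM(c)^{1/2}\nabla\xi,\bH(c)^{1/2}\xi)$. By the
Hahn--Banach and Riesz theorems this functional is represented by a pair $(p,q)$
of $L^2$ norm at most $\ell$. Take $J=\bM(c)^{1/2}p$ and $r=\bH(c)^{1/2}q$.

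(c) The second estimate in \eqref{eq:apriori} follows from \eqref{eq:young} and
the Cauchy--Schwarz inequality. Let $m\in V\cap\Rpp$. Testing \eqref{eq:CE} with
$(1-t)m$ and with $m$ gives
$\|\mu\|+\|\mu^1\|\le C(\|\mu^0\|+\|\Pi_V\sigma\|)$, and the first estimate
follows. For $\zeta\in C^1(\Ob;V)$ we also have
\begin{equation}\label{eq:sep}
\Big|\int\zeta\cdot\mathrm d(\mu^1-\mu^0)\Big|\le C\|\zeta\|_{C^1}(\|J\|+\|\Pi_V\sigma\|),
\end{equation}
which proves the last claim.

(d) Here $V=\R^I$. By (c), $\Db$ separates points and minimizing sequences are
bounded, so lower semicontinuity gives a minimizer. By \eqref{eq:apriori} and
\eqref{eq:sep}, convergence in $\Db$ implies weak convergence.

Conversely, let $\mu^n\rightharpoonup\mu\in\cM_*$ with
$m^n\coloneqq\mu^n(\Ob)-\mu(\Ob)\in S$. Put
$\nu\coloneqq(1-\eps)\mu+\eps\mu(\Ob)\,\mathrm dx/|\Omega|$ and
$\nu^n\coloneqq\nu+m^n\,\mathrm dx/|\Omega|$. Linear interpolation and the
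monotonicity and continuity of $\Lb$ give $\Db(\nu^n,\nu)\to0$. Also
$\W(\mu^n,\nu^n)\to\W(\mu,\nu)\le C\sqrt\eps$. Hence
$\limsup_n\Db(\mu^n,\mu)\le2C\sqrt\eps$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\mu^0,\mu^1\in\cM_*$ with $\Db(\mu^0,\mu^1)<\infty$. There are regular
triples $(c^\eps,J^\eps,r^\eps)$ such that, as $\eps\downarrow0$,
\[
\limsup\Ab(c^\eps,J^\eps,r^\eps)\le\Db^2(\mu^0,\mu^1),\qquad\W(c^\eps(j),\mu^j)\to0\quad(j=0,1).
\]
If $\mu^j\in\cS$, then also $\D(c^\eps(j),\mu^j)\to0$.
\end{lemma}

\begin{proof}
Take $(\mu,J,\sigma)$ with action at most $\Db^2+\eps$. Extend it to all times
by the stationary states $\mu^0$ and $\mu^1$, and extend $\cL$ to
$\R\times\Omega$. The action is unchanged, and the continuity equation holds in
$\R\times\R^d$. Let $A(t,x)\coloneqq(\eps+(1-2\eps)t,(1-\eps)x)$ and consider
\[
\big((1-2\eps)A_\sharp\cL,\ (1-2\eps)A_\sharp\mu,\ (1-\eps)A_\sharp J,\ A_\sharp\sigma\big).
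\]
The last three measures solve the continuity equation. Their action, computed
with the first measure in place of $\cL$, has increased at most by the factor
$(1-2\eps)^{-1}$.

Convolve all four measures with a smooth product kernel whose radius is smaller
than $\eps$ and than the distance from $(1-\eps)\Omega$ to $\partial\Omega$. We
get smooth functions $(s,c,J',r)$, compactly supported in $\Omega$ in the space
variable, with $r\in S$ and $s\le\lambda\coloneqq(1-\eps)^{-d}$. By
Lemma~\ref{lem:Phi}(a),
\[
\Lb(c,r)=\lambda\Phi(\lambda,\lambda c,r)\le\lambda\Phi(s,c,r).
\]
Thus the action of $(c,J',r)$ on $[0,1]$ is at most
$\lambda(1-2\eps)^{-1}(\Db^2+\eps)$. With $\bar m$ as in \eqref{eq:bar}, set
\[
(c^\eps,J^\eps,r^\eps)\coloneqq(1-\eps)(c,J',r)+\eps(\bar m,0,\dot{\bar m}).
\]
This is a regular triple, and the bound on its action follows by convexity. The
state $c^\eps(j)$ has the same masses as $\mu^j$ and converges weakly to it,
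hence converges in $\W$.

If $\mu^j\in\cS$, the convergence also holds in $L^2$. The segment
$(1-t)\mu^j+tc^\eps(j)$ is bounded below by a fixed multiple of $1-t$. As in
\cite{Pey}, Lemma~\ref{lem:norm}(b) bounds its length by
$C\|c^\eps(j)-\mu^j\|_{L^2}\int_0^1(1-t)^{-1/2}\de t\to0$.
\end{proof}

We shall discretize a regular triple as follows. For $\tau=1/n$ let
$c^k\coloneqq c(k\tau)$, let $J^k,r^k$ be the time averages of $J,r$ over
$[k\tau,(k+1)\tau]$, and put
\begin{equation}\label{eq:disc}
\hat c^k\coloneqq c^k+\tau r^k,\qquad\text{so that}\qquad c^{k+1}=\hat c^k-\tau\dv J^k .
\end{equation}
For large $n$ the states $\hat c^k$ belong to $\cS$. The numbers
$T_k\coloneqq\int_\Omega T(c^k,J^k)$ and $\Lb_k\coloneqq\int_\Omega\Lb(c^k,r^k)$
are uniformly bounded, and $\tau\sum_k(T_k+\Lb_k)\to\Ab(c,J,r)$.

\section{\texorpdfstring{$\sR\nabla\W\le\Db$}{The upper bound}}\label{sec:up}

The chain \eqref{eq:disc} already alternates reaction and transport, but its
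reaction steps cost $L$ instead of $\Lb$. We rearrange each state inside small
cells before it reacts, and include the rearrangement in the neighbouring
transport steps. No growth assumption is needed.

\begin{proposition}\label{prop:up}
For $\mu^0,\mu^1\in\cM_*$ we have
$\limsup_N\cE_N(\mu^0,\mu^1)\le\Db^2(\mu^0,\mu^1)$.
\end{proposition}

\begin{proof}
\textbf{1st step.} For $y,y'\in\Rp$, let $\varrho^2(y,y')$ be the infimum of
$\int_0^1L(\gamma,\dot\gamma)$ over absolutely continuous curves in $\Rp$ from
$y$ to $y'$. Set $\varrho\coloneqq\infty$ for all other pairs. Let $f_\tau$ be
the largest convex function on $\R^I\times S$ below
$(y,s)\mapsto\tau^{-2}\varrho^2(y,y+\tau s)$.

Given $y\in\Rpp$ and $\xi$, Peano's theorem gives a local solution of
$\dot\gamma=\bH(\gamma)\xi$ with $\gamma(0)=y$. Then
$z_\tau\coloneqq(y,(\gamma(\tau)-y)/\tau)\to(y,\bH(y)\xi)$, and
\[
f_\tau(z_\tau)\le\frac1\tau\int_0^\tau h(\gamma,\xi)\to h(y,\xi).
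\]
By Lemma~\ref{lem:limsup}, $f_\tau\le\Lb+o(1)$ as $\tau\downarrow0$, uniformly on
compact subsets of $O$.

\smallskip\noindent
\textbf{2nd step.} Fix a regular triple and use the notation \eqref{eq:disc}.
Divide $\Omega$ into finitely many Borel sets $Q$ of positive measure and
diameter at most $\tau^2$. The averages $(c_Q,r_Q)$ of $(c^k,r^k)$ over these
sets lie in a fixed compact subset of $O$. By the first step there are finite
convex combinations
\[
(c_Q,r_Q)=\sum_j\lambda_j(y^j,s^j),\qquad
\sum_j\lambda_j\varrho^2(y^j,y^j+\tau s^j)\le\tau^2\big(\Lb(c_Q,r_Q)+o(1)\big).
\]
Divide $Q$ into pieces of measure $\lambda_j|Q|$. On the $j$-th piece put
$a^k\coloneqq y^j$ and $b^k\coloneqq y^j+\tau s^j$. By Jensen's inequality,
\[
\sR^2(a^k,b^k)\le\tau^2(\Lb_k+o(1)).
\]
On each $Q$ the functions $a^k,b^k$ have the same integrals as $c^k,\hat c^k$.
Hence $\W(a^k,c^k)+\W(b^k,\hat c^k)\le C\tau^2$. Linear interpolation with flux
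$\tau J^k$ gives $\W^2(\hat c^k,c^{k+1})\le\tau^2(T_k+o(1))$. Setting
$a^n\coloneqq c(1)$, we conclude that
\[
\W^2(b^k,a^{k+1})\le\tau^2(T_k+o(1)),
\]
uniformly in $k$. The chain $a^0,b^0,a^1,\dots,b^{n-1},a^n$ therefore shows that
\[
\cE_n(a^0,c(1))\le\Ab(c,J,r)+o(1),\qquad\W(a^0,c(0))=o(1).
\]

\smallskip\noindent
\textbf{3rd step.} We may assume $\Db(\mu^0,\mu^1)<\infty$. Given
$\eps\in(0,1/2)$, Lemma~\ref{lem:reg} provides a regular triple with action at
most $\Db^2+\eps$ whose ends are within $\W$-distance $\eps$ of $\mu^0,\mu^1$.
Apply the second step with $n=N-2\lceil\eps N\rceil$. Join $\mu^0$ to $a^0$, and
$c(1)$ to $\mu^1$, each by $\lceil\eps N\rceil$ equal steps along a
$\W$-geodesic, with trivial reaction steps in between. For large $N$ these two
parts contribute at most $2N(2\eps)^2/\lceil\eps N\rceil\le8\eps$ to
\eqref{eq:EN}. Hence $\limsup_N\cE_N\le(\Db^2+\eps)/(1-2\eps)+8\eps$.
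\end{proof}

\section{\texorpdfstring{$\Db\le\sR\nabla\W$}{The lower bound}}\label{sec:low}

Starting from a chain, we run its $k$-th reaction step and its $k$-th transport
step on the same time interval. The two steps see different states, but these
states have the same weak limit. This is enough, because $\Ab$ is a sum of two
weakly lower semicontinuous terms.

\begin{proposition}\label{prop:low}
If $\bH$ has linear growth, then $\Db\le\Rb\nabla\W$ on $\cM$.
\end{proposition}

\begin{proof}
Assume $E\coloneqq(\Rb\nabla\W)^2(\mu^0,\mu^1)<\infty$. Along a subsequence of
$N$, choose chains $z_0=\mu^0,y_1,z_1,\dots,y_N,z_N=\mu^1$ and triples
\[
(\alpha_k,0,\sigma_k)\in\CE(z_{k-1},y_k),\qquad(\beta_k,J_k,0)\in\CE(y_k,z_k),
\]
with actions $p_k^2$ and $q_k^2$, such that $N\sum_k(p_k^2+q_k^2)\to E$. Then
$\sum_k(p_k+q_k)\le C$. By the triangle inequality and \eqref{eq:apriori}, the
masses of $z_k,y_k,\alpha_k,\beta_k$ are uniformly bounded. Moreover
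$\|\sigma_k\|\le Cp_k$ and $\|J_k\|\le Cq_k$.

Let $t_k\coloneqq k/N$ and $A_k(t,x)\coloneqq(t_{k-1}+t/N,x)$. Define
\[
(\alpha^N,\beta^N,\gamma^N)\coloneqq\frac1N\sum_k(A_k)_\sharp(\alpha_k,\beta_k,\mathrm dt\otimes y_k),\qquad
(J^N,\sigma^N)\coloneqq\sum_k(A_k)_\sharp(J_k,\sigma_k).
\]
These measures are bounded. By subadditivity and scaling,
\begin{equation}\label{eq:lowsum}
\int T(\beta^N,J^N)+\int\Phi(\cL,\alpha^N,\sigma^N)\le N\sum_k(p_k^2+q_k^2).
\end{equation}
Pass to a subsequence with
$(\gamma^N,J^N,\sigma^N)\rightharpoonup(\mu,J,\sigma)$.

For $\zeta\in C^1(\Ob;\R^I)$, test the two continuity equations with $t\zeta$
and $(1-t)\zeta$ respectively. This gives
\[
\Big|\int\zeta\cdot\mathrm d\alpha_k-\int\zeta\cdot\mathrm dy_k\Big|
+\Big|\int\zeta\cdot\mathrm d\beta_k-\int\zeta\cdot\mathrm dy_k\Big|\le C\|\zeta\|_{C^1}(p_k+q_k).
\]
So $\alpha^N-\gamma^N$ and $\beta^N-\gamma^N$ are $O(1/N)$ when tested with a
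smooth function of $(t,x)$. Hence $\alpha^N\rightharpoonup\mu$ and
$\beta^N\rightharpoonup\mu$.

For smooth $\xi$, the right-hand side of \eqref{eq:CE} equals
\begin{multline*}
\sum_k\Big[\int\xi(t_{k-1})\cdot\mathrm d(y_k-z_{k-1})+\int(\xi(t_k)-\xi(t_{k-1}))\cdot\mathrm dy_k
+\int\xi(t_k)\cdot\mathrm d(z_k-y_k)\Big]\\
=\int\xi\cdot\mathrm d\sigma^N+\int\partial_t\xi\cdot\mathrm d\gamma^N+\int\nabla\xi:\mathrm dJ^N+O(1/N).
\end{multline*}
Thus $(\mu,J,\sigma)\in\CE(\mu^0,\mu^1)$. Lower semicontinuity in
\eqref{eq:lowsum} gives $\Ab(\mu,J,\sigma)\le E$.
\end{proof}

Since $\Rb\le\sR$, Theorem~\ref{thm:B} follows from
Propositions~\ref{prop:Dbar}(d), \ref{prop:up} and \ref{prop:low}.

\section{Comparison with the dissipation distance}\label{sec:comp}

\subsection{Upper bounds}
We know that $\Db\le\D$. By Lemma~\ref{lem:reg}, it suffices to bound
$\D^2(c(0),c(1))$ by $2\Ab(c,J,r)$ for every regular triple, and by $\Ab(c,J,r)$
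in cases (i) and (ii) of Theorem~\ref{thm:C}.

We use the notation \eqref{eq:disc}. Corollary~\ref{cor:lam}(a) and
Lemma~\ref{lem:norm}(a), applied to segments, give
\[
\D(c^k,\hat c^k)\le\tau\big(\Lb_k^{1/2}+o(1)\big),\qquad
\D(\hat c^k,c^{k+1})\le\tau\big(T_k^{1/2}+o(1)\big).
\]
Summing in $k$ and using the Cauchy--Schwarz inequality yields
$\D^2(c(0),c(1))\le2\Ab(c,J,r)$. This proves $\D\le\sqrt2\,\Db$. Case (i) follows
at once from Corollary~\ref{cor:lam}(c).

In case (ii), $\bH(c)$ is positive definite on $S$ for every $c\in\Rpp$, so $L$
is continuous on $O$. The concavity assumption gives
\[
\Lb(c,r)=\sup_{\xi\in V}\{2\xi\cdot r-h(c,\xi)\}\qquad\text{on }O.
\]
Since $V=S^\perp\oplus(V\cap S)$, there is a unique maximizer $\xi$ in
$V\cap S$, and it depends continuously on $(c,r)$. Optimality gives
$s\coloneqq r-\bH(c)\xi\in F$ and $\Lb(c,r)=h(c,\xi)=L(c,r-s)$. Given $\eps>0$,
uniform approximation therefore provides a smooth $F$-valued function $s(t,x)$
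with $\iint L(c,r-s)\le\iint\Lb(c,r)+\eps$.

Let $s^k$ be its time averages, and put $\tilde c^k\coloneqq c^{k+1}-\tau s^k$.
Corollary~\ref{cor:lam}(a) gives $\D(\tilde c^k,c^{k+1})=0$. The segment from
$c^k$ to $\tilde c^k$ has velocity $\tau(r^k-s^k-\dv J^k)$. By
Lemma~\ref{lem:norm}(a) its length is at most
\[
\tau\Big(T_k+\int_\Omega L(c^k,r^k-s^k)+o(1)\Big)^{1/2}.
\]
Summing gives $\D^2(c(0),c(1))\le\Ab(c,J,r)+\eps$, which proves case (ii).

\subsection{More species than dimensions}
We prove Theorem~\ref{thm:C}(iii). Let $I>d$ and take
\[
\bH(c)\coloneqq g(c)\,\one\otimes\one,\qquad g(c)\coloneqq\min\big\{1,(\min\nolimits_ic_i)^2\big\}\le\min\nolimits_ic_i .
\]
Then $S=\R\one$ and $L(c,q\one)=q^2/g(c)$. We build a relaxed curve that can be
approximated at the optimal cost only if all species oscillate together between
$0$ and $1$ while moving in different directions. We then show that this is
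impossible.

\smallskip\noindent
\textbf{1st step: a calibration.} Fix a ball $B_{3\rho}\subset\Omega$ centred at
the origin, and a small $\eps>0$. Let $p_i\coloneqq\eps e_i$ for $i\le d$,
$p_{d+1}\coloneqq-\eps\sum_{i\le d}e_i$, and $p_i\coloneqq0$ for $i>d+1$. Put
$u_i\coloneqq\delta_ip_i$. Then $\sum_ip_i=0$, the vectors $(1,u_i)$ span
$\R^{1+d}$, and we may assume $|u_i|\le\rho/10$. For small $\eps$ the problem
\[
2\dot\lambda=-\lambda^2-\sum_i\delta_i|p_i|^2,\qquad\lambda(0)=-1/2,
\]
has a negative solution on $[0,1]$. Define $\xi_i(t,x)\coloneqq p_i\cdot x+b_i(t)$
by $b_i(0)=-1/(2I)$ and
\[
2\dot b_1=-\delta_1|p_1|^2-\lambda^2,\qquad2\dot b_i=-\delta_i|p_i|^2\quad(i\ge2).
\]
Then $\one\cdot\xi=\lambda$. Put
$\mathcal P(\mu^0,\mu^1)\coloneqq2\int\xi(1)\cdot\mathrm d\mu^1-2\int\xi(0)\cdot\mathrm d\mu^0$.
For $(c,J,q\one)\in\CE(\mu^0,\mu^1)$ with integrable densities, \eqref{eq:CE}
gives
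\begin{equation}\label{eq:P}
\mathcal P(\mu^0,\mu^1)=\iint\sum_i\big(2p_i\cdot J_i-\delta_i|p_i|^2c_i\big)+2\lambda q-\lambda^2c_1 .
\end{equation}
If $c$ is positive, completing squares yields
\begin{equation}\label{eq:defect}
\iint\big(T(c,J)+L(c,q\one)\big)-\mathcal P(\mu^0,\mu^1)
=\iint\sum_i\frac{|J_i-u_ic_i|^2}{\delta_ic_i}+\frac{(q-\lambda g(c))^2}{g(c)}+\lambda^2(c_1-g(c)).
\end{equation}
All the terms on the right are non-negative.

\smallskip\noindent
\textbf{2nd step: a relaxed competitor.} Let $c^*$ solve the linear system
\begin{equation}\label{eq:lin}
\partial_tc_i+u_i\cdot\nabla c_i=\lambda c_1\qquad(i=1,\dots,I),
\end{equation}
with $c_1^*(0)=\frac12\,1_{B_\rho}$ and $c_i^*(0)=\frac12\,1_{B_{2\rho}}$ for
$i\ge2$. Let $\theta(t)\coloneqq\frac12\exp\int_0^t\lambda$, a decreasing
function with values in $(0,1/2]$. Then
$c_1^*=\theta(t)1_{B_\rho}(x-tu_1)$, and for $i\ge2$
\[
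c_i^*=\tfrac12\,1_{B_{2\rho}}(x-tu_i)+\int_0^t\dot\theta(s)\,1_{B_\rho}\big(x-(t-s)u_i-su_1\big)\de s .
\]
For $|x|\le3\rho/2$ the first indicator equals $1$, so $c_i^*\ge\theta(t)$. For
$|x|>3\rho/2$ both the integral and $c_1^*$ vanish. Hence $c_i^*\ge c_1^*$
everywhere, and $c^*$ is supported in $B_{3\rho}$. Moreover
\begin{equation}\label{eq:diag}
c^*=\theta(t)\one\qquad\text{in }U\coloneqq(0,1)\times B_{\rho/2}.
\end{equation}
We can write $c^*=c_1^*\one+(1-c_1^*)c'$ with $c'\in\Rp$. By convexity,
\[
\Lb(c^*,\lambda c_1^*\one)\le c_1^*L(\one,\lambda\one)+(1-c_1^*)L(c',0)=\lambda^2c_1^* .
\]
Put $\mu^j\coloneqq c^*(j)\in\cM_*$. The triple with $J_i=u_ic_i^*$ and
$q=\lambda c_1^*$, together with \eqref{eq:P}, gives
\[
\Db^2(\mu^0,\mu^1)\le\iint\sum_i\delta_i|p_i|^2c_i^*+\lambda^2c_1^*=\mathcal P(\mu^0,\mu^1).
\]

\smallskip\noindent
\textbf{3rd step: almost minimizers oscillate.} Suppose that $\D=\Db$ on $\cS$.
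Choose $c^{0,n},c^{1,n}\in\cS$ converging in $\W$ to $\mu^0,\mu^1$. Then
$\limsup_n\D^2(c^{0,n},c^{1,n})\le\mathcal P(\mu^0,\mu^1)$. By
Proposition~\ref{prop:Dbar}(b) there are
$(c^n,J^n,q^n\one)\in\CE(c^{0,n},c^{1,n})$ for which \eqref{eq:defect} tends to
zero. Their masses are bounded by \eqref{eq:apriori}. The Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:L1}
J_i^n-u_ic_i^n\to0,\qquad q^n-\lambda g(c^n)\to0,\qquad c_1^n-g(c^n)\to0\qquad\text{in }L^1 .
\end{equation}
So every weak limit point of $c^n$, extended by zero, is a measure solution of
\eqref{eq:lin} with initial datum $\mu^0$. This triangular system has a unique
solution, as one sees by solving the adjoint transport equations. Hence
$c^n\rightharpoonup c^*$.

Let $m^n\coloneqq\min_ic_i^n$ and $\chi^n\coloneqq1_{\{m^n>1/2\}}$. We have
\[
g(c^n)\le m^n\le c_1^n,\qquad|m^n-\chi^n|\le2\big(m^n-g(c^n)\big).
\]
By \eqref{eq:L1}, $c_1^n-m^n$ and $m^n-\chi^n$ tend to zero in $L^1$. The
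non-negative functions $c_i^n-m^n$ converge weakly to $c_i^*-c_1^*$, which
vanishes in $U$ by \eqref{eq:diag}. Therefore
\[
c_i^n-\chi^n\to0\quad\text{in }L^1_{\rm loc}(U)\text{ for all }i,\qquad
\chi^n\rightharpoonup\theta(t)\quad\text{in }U .
\]

\smallskip\noindent
\textbf{4th step: compactness.} The continuity equation in $U$ reads
\[
(\partial_t+u_i\cdot\nabla)\chi^n=q^n+\partial_t(\chi^n-c_i^n)+\dv(u_i\chi^n-J_i^n).
\]
Since the vectors $(1,u_i)$ span $\R^{1+d}$, we can solve for all space-time
derivatives of $\chi^n$. Let $\varphi\in C_c^\infty(U)$ and
$z^n\coloneqq\varphi\chi^n$. With indices $a,a'$ running over the $1+d$
variables, we get
\[
\partial_az^n=f_a^n+\sum_{a'}\partial_{a'}G^n_{aa'}\qquad\text{in }\R^{1+d}.
\]
Here $f^n,G^n\in L^2$ are supported in the support of $\varphi$, the sequence
$f^n$ is bounded in $L^1$, and $G^n\to0$ in $L^1$. If $E$ is the fundamental
solution of the Laplacian in $\R^{1+d}$, then
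\[
z^n=\sum_a\partial_aE*f_a^n+\sum_{a,a'}\partial_a\partial_{a'}E*G^n_{aa'}.
\]
The first sum is precompact in $L^1_{\rm loc}$, because
$\nabla E\in L^1_{\rm loc}$. The second tends to zero in measure, by the
Calder\'on--Zygmund weak type $(1,1)$ estimate \cite[Chapter II]{Stein}. So a
subsequence of $\chi^n$ converges almost everywhere in $U$. Its limit takes only
the values $0$ and $1$, yet it must equal $\theta(t)\in(0,1/2]$. This is a
contradiction.

Thus $\D>\Db$ for some pair in $\cS$, while $\Db=\sR\nabla\W$ by
Theorem~\ref{thm:B}. The proof of Theorem~\ref{thm:C} is complete.\qed

\section{Mass-action kinetics}\label{sec:ma}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The logarithmic mean $\Lambda$ is continuous, concave and non-decreasing on
$[0,\infty)^2$. So the terms of \eqref{eq:MA} coming from linear reactions are
concave. For a nonlinear reaction, the logarithmic mean in \eqref{eq:MA} at
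$c=sw$, $s>1$, is at least
\[
\Lambda(s^2,1)=\frac{s^2-1}{2\log s},
\]
which grows superlinearly. Hence $V$ is the orthogonal complement of the vectors
$\gamma^\ell$ of the nonlinear reactions, and the space $F$ of the statement is
that of Section~\ref{sec:prel}. For $\xi\in V$ only linear reactions contribute
to $h(\cdot,\xi)$, which is therefore concave. For $c\in\Rpp$ the range of
$\bH(c)$ is the span of all the $\gamma^\ell$. Theorem~\ref{thm:C}(ii) now gives
$\D=\Db$.

If no reaction is nonlinear, Theorems~\ref{thm:A} and \ref{thm:B} apply.
Otherwise, (i) follows from Proposition~\ref{prop:Dbar}(a) and (c). Claim (ii)
holds because $\cB$ involves only vectors $\xi\in V$.

For (iii), extend $\cF$ by $+\infty$ to measures with a singular part, so that
it is weakly lower semicontinuous. The scheme with step $\tau$ starts from
$z_0=c^0$ and chooses $z_k$ to minimize
$\cF+\frac1{2\tau}\Db^2(z_{k-1},\cdot)$. By assumption, the function
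$\varphi\coloneqq\gamma^\ell\cdot\log(c^0/w)$ is not identically zero for some
nonlinear reaction. For small $s>0$ the state
$c'\coloneqq c^0-s\varphi\gamma^\ell\in\cS$ satisfies $\cF(c')<\cF(c^0)$ and
$\Db(c^0,c')=0$. Hence $\cF(z_k)\le\cF(c')$ for all $k\ge1$ and all $\tau$.
Every weak limit $\mu(t)$ of the discrete solutions then satisfies
$\cF(\mu(t))\le\cF(c')$ for $t>0$. The classical solution instead satisfies
$\cF(c(t))\to\cF(c^0)$ as $t\downarrow0$.
\end{proof}

\begin{example}
For the dimerization $2X_1\rightleftharpoons X_2$, put
$u^j\coloneqq c_1^j+2c_2^j$. Then
\[
\D(c^0,c^1)=\frac{\W_2(u^0,u^1)}{\sqrt{\max\{\delta_1,2\delta_2\}}}.
\]
Indeed, $c^j$ is at zero $\Db$-distance from both $(u^j,0)$ and $(0,u^j/2)$, so
$\Db\le\W$ gives the upper bound. For the lower bound, note that along a triple
of finite action the pair $(\mu_1+2\mu_2,J_1+2J_2)$ solves the continuity
equation without source. Then use
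\[
|J_1+2J_2|^2\le(\delta_1c_1+4\delta_2c_2)\,T(c,J)\le\max\{\delta_1,2\delta_2\}\,(c_1+2c_2)\,T(c,J).
\]
The distance retains neither the reaction rate nor the composition of the
mixture.
\end{example}

\begin{remark}
The collapse cannot be avoided by a different choice of $\bH$. If
$f(c)=-\bH(c)\log(c/w)$ and $\bH$ has linear growth, then $f(sc)=O(s\log s)$ as
$s\to\infty$, for every $c\in\Rpp$. A polynomial $f$ with this property is
affine. By Theorem~\ref{thm:A}, a system $\dot c=\diag(\delta_i)\Delta c+f(c)$
with polynomial $f$ of degree at least two is never the gradient flow of $\cF$
for an operator $\bK$ satisfying \eqref{eq:W} whose dissipation distance
separates points.
\end{remark}

\end{document}
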